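\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}[1]{\medskip\noindent{\em #1.}}

\begin{document}

\title{Sharp equidistribution of algebraic numbers of small height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Schur's discriminant argument, the conjugates of an algebraic number of height $h$ and large degree deviate from the uniform distribution on the unit circle with energy at most $2h$. We prove that, as $h\to0$, only half of this energy can lie in the frequencies up to $h^{-o(1)}$, and that one half is attained in the unit disk. This solves asymptotically an extremal problem of Schur--Siegel--Smyth type. For every Lipschitz test function $F$, the error in Bilu's theorem is at most $(1+\eps)\|F\|\sqrt h$ apart from polylogarithmically many non-torsion exceptions, and it is at least $(1-\eps)\|F\|\sqrt h$ for infinitely many non-torsion numbers.
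\end{abstract}

\section{Schur's problem and numbers of small height}

Denote by $\Z_n^1$ the integer polynomials of degree $n$ with simple zeros. As in \cite{Pr1}, we write $\Z_n^1(D)$ for those whose zeros lie in the closed unit disk $D$, and $\Z_n^1(D,M)$ if, in addition, the leading coefficient is at most $M$ in absolute value. For $P(z)=a_n\prod_{j=1}^n(z-\alpha_j)$ put
\[
m(P)=\log|a_n|+\sum_{j=1}^n\log^+|\alpha_j|,\qquad h(P)=\frac{m(P)}{n},\qquad H(P)=h(P)+\frac{\log n}{2n}.
\]
If $P$ is irreducible, then $h(P)$ is the Weil height of its zeros. Let $z^*=z$ for $z\in D$ and $z^*=1/\bar z$ otherwise, and consider the real numbers $s_k(P)=\frac1n\sum_j(\alpha_j^*)^k$. Thus $s_1(P)$ is the mean of the zeros when $P\in\Z_n^1(D)$.

Schur \cite[\S8]{Sch} raised the problem of estimating this mean on $\Z_n^1(D,M)$, and Pritsker \cite{Pr1} obtained the bound $8\sqrt{\log n/n}$ for $n\ge\max(M,55)$. This is a quantitative case of Bilu's theorem \cite{Bi}, by which the zeros equidistribute on the unit circle $\T$ as $H(P)\to0$. For other versions see Petsche \cite{Pe}, Favre and Rivera-Letelier \cite{FR}, and Carneiro and Das \cite{CD}. The estimates of \cite{FR,Pr1} come from the discriminant. In the Fourier form that goes back to Blanksby and Montgomery \cite{BM}, this method gives
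\begin{equation}\label{old}
\sum_{k\le K}\frac{s_k(P)^2}{k}\le(2+o(1))H(P),\qquad P\in\Z_n^1,\quad n\to\infty,\quad K=o(n).
\end{equation}
Pritsker \cite[\S3]{Pr2} asked how accurate such rates are, especially for irreducible polynomials. The examples known to us are products of cyclotomic polynomials (see \cite[\S3]{Pr2}) and Salem numbers of large negative trace \cite{MS,RY}. They miss the upper bounds by logarithmic factors.

We determine the true dependence on the height. The first step is to show that half of the energy in \eqref{old} is not available to low frequencies.

\begin{theorem}\label{T1}
There is an absolute constant $C$ such that, if $P\in\Z_n^1$, $n\ge2$, $H=H(P)\le1/C$ and $1\le K\le H^{-1/4}$, then
\[
\sum_{k\le K}\frac{s_k(P)^2}{k}\le\left(1+C\,\frac{\log K+\log\log(1/H)}{\log(1/H)}\right)H.
\]
\end{theorem}

Our main results are converses to this inequality. Let $S(h,K)$ be the supremum of
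\[
\limsup_{j\to\infty}\sum_{k\le K}\frac{s_k(P_j)^2}{k}
\]
over all sequences $P_j\in\Z_{n_j}^1(D)$ with $n_j\to\infty$ and $\limsup h(P_j)\le h$. Finding $S(h,K)$ is an analogue for the disk of the Schur--Siegel--Smyth trace problem. By the work of Smith \cite{Smi} and of Orloski and Sardari \cite{OS}, such problems are governed by infinitely many inequalities, one for each integer polynomial. The extremal values in the classical cases are unknown, see \cite{OSS,BMQS}. Here the value can be found asymptotically.

\begin{theorem}\label{T2}
Let $h\to0$, and let $K$ depend on $h$.

\textup{(i)} If $K\ge\log^5(1/h)$ and $K=h^{-o(1)}$, then $S(h,K)\sim h$.

\textup{(ii)} If $K\ge h^{-1/2}\log^5(1/h)$, then $S(h,K)\sim2h$.

\noindent Both statements remain true if only irreducible polynomials are allowed.
\end{theorem}
Hence Theorem \ref{T1} and \eqref{old} are both best possible, in different ranges of frequencies.

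We turn to a fixed test function. Let $\sigma$ be the normalized arclength on $\T$. For a bounded Lipschitz function $F:\C\to\R$ define
\[
E_P(F)=\frac1n\sum_{j=1}^nF(\alpha_j)-\int F\,d\sigma,\qquad
\hat F_k=\frac1\pi\int_0^{2\pi}F(e^{i\theta})\cos k\theta\,d\theta,\qquad
\|F\|^2=\sum_{k\ge1}k\hat F_k^2 .
\]
By Dirichlet's principle, $2\pi\|F\|^2$ does not exceed the Dirichlet integral used in \cite{Pr1}.

\begin{theorem}\label{T3}
Let $F$ be bounded and Lipschitz, with $\|F\|>0$.

\textup{(i)} For $P\in\Z_n^1$, $n\ge2$, we have $|E_P(F)|\le(1+o(1))\|F\|\sqrt{H(P)}$ as $H(P)\to0$.

\textup{(ii)} For each $\eps>0$ there is $h_0>0$ such that
\[
|E_P(F)|\le(1+\eps)\|F\|\sqrt{h(P)}
\]
holds for all but $O_{F,\eps}(\log^5N)$ irreducible $P$ with $\deg P\le N$ and $0<h(P)\le h_0$.

\textup{(iii)} There is a sequence of irreducible polynomials $P$ with $0<h(P)\to0$ and
\[
E_P(F)\ge(1-o(1))\|F\|\sqrt{h(P)}.
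\]
\end{theorem}

For Schur's means this takes the following form.

\begin{corollary}\label{C4}
If $P_n\in\Z_n^1(D)$ and $|a_n|^{1/n}\to1$, then
\[
|s_1(P_n)|\le(1+o(1))\sqrt{\frac{\log(|a_n|\sqrt n)}{n}}.
\]
For fixed $M\ge2$ and $\eps>0$, all but $O(\log^5N)$ irreducible $P\in\Z_n^1(D,M)$ with $n\le N$ satisfy $|s_1(P)|\le(1+\eps)\sqrt{\log M/n}$.
\end{corollary}

We do not know whether the exceptional sets in Theorem \ref{T3}(ii) are finite. In particular, the exact rate for every polynomial in $\Z_n^1(D,M)$, with $M$ fixed, remains open. The proof of (iii) is a dichotomy. Either one of these exceptional sets is infinite, or (i) is attained by polynomials with zeros in $D$ and $H(P)\sim h(P)$. For the same reason, Theorem \ref{T2}(i) is not proved for bounded $K$.

Theorem \ref{T1} uses Smyth's method of auxiliary polynomials \cite{Smy} together with the energy, a combination introduced for the trace problem by Orloski, Sardari and Smith \cite{OSS}. Our auxiliary polynomials are the cyclotomic ones of order up to about $h^{-1/2}$, with weights resembling those of Selberg's sieve. For the converse we place clusters of mass at the complementary set of roots of unity. The resultants of cyclotomic polynomials turn out to be just large enough for this measure to satisfy all cyclotomic constraints, up to a small correction. The other constraints are handled by a counting argument in the spirit of Mumford's gap principle \cite{Mu}, and by a random choice of direction.

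\section{Proofs}

Irreducible polynomials are nonconstant, irreducible in $\Z[z]$, and taken up to sign. We write $\Phi_d$, $\varphi$ and $\mu$ for the cyclotomic polynomials and the functions of Euler and M\"obius. By the theorems of Kronecker and Dobrowolski \cite{Do}, an irreducible $Q$ other than $z$ and the $\Phi_d$ satisfies
\begin{equation}\label{dob}
m(Q)\gg(\log(2\deg Q))^{-3}.
\end{equation}
For real sequences let $\ip uw=\sum_{k\ge1}u_kw_k/k$ and $\|u\|^2=\ip uu$. Let $\pi_K$ be the projection onto the first $K$ coordinates, and let $\mathcal S_K$ be the unit sphere in its range. For $P$ of degree $n$ and $r\ge0$ put
\[
v_r(P)=\big(ne^{-kr}s_k(P)\big)_{k\ge1},\qquad v(P)=v_0(P).
\]
Clearly $v_r(PQ)=v_r(P)+v_r(Q)$.

\begin{lemma}\label{L1}
Let $P,Q\in\Z[z]$ have degrees $n,n'$, and let $r,r'\ge0$, $\rho=r+r'>0$. If $P$ and $Q$ have no common zero, then
\[
\ip{v_r(P)}{v_{r'}(Q)}\le n\,m(Q)+n'm(P)+\rho nn'-\log|\Res(P,Q)|.
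\]
If $P\in\Z_n^1$ has discriminant $\Delta(P)$, then
\[
\ip{v_r(P)}{v_{r'}(P)}\le2n\,m(P)+\rho n^2+n\log(1/\rho)-\log|\Delta(P)|.
\]
\end{lemma}

\pf{Proof} The inner product equals $-\sum\log|1-e^{-\rho}\alpha^*\overline{\beta^*}|$, summed over pairs of zeros. Since $|1-w|\le e^{\rho}|1-e^{-\rho}w|$ for $|w|\le1$, we have
\[
\frac{|\alpha-\beta|}{\max(1,|\alpha|)\max(1,|\beta|)}\le|1-\alpha^*\overline{\beta^*}|\le e^{\rho}|1-e^{-\rho}\alpha^*\overline{\beta^*}|.
\]
Multiply these inequalities over all pairs with $\alpha\ne\beta$. In the second case, each diagonal term is at most $-\log(1-e^{-\rho})\le\rho+\log(1/\rho)$.

\medskip
The resultant and the discriminant here are nonzero integers. For $P\in\Z_n^1$, the choices $r=r'=1/n$ and $r=r'=1/(nK)$ give
\begin{equation}\label{basic}
\|v_{1/n}(P)\|^2\le n^2\big(2H(P)+2/n\big),\qquad
\|\pi_Kv(P)\|^2\ll n\big(m(P)+\log(2nK)\big).
\end{equation}
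The first of these implies \eqref{old}.

The coordinates of $v(\Phi_d)$ are the Ramanujan sums $c_d(k)$, and $|c_d(k)|\le\min(k,\varphi(d))$. We need the classical formulas (see \cite{Ap} for the second)
\begin{equation}\label{cyc}
\log|\Delta(\Phi_d)|=\varphi(d)(\log d-\kappa(d)),\qquad \log|\Res(\Phi_d,\Phi_{dp})|=\varphi(d)\log p,
\end{equation}
where $p$ is a prime and $\kappa(d)=\sum_{p\mid d}\log p/(p-1)\ll\log\log(3d)$. Given $f\in\mathcal S_K$, put
\[
g(d)=\ip f{v(\Phi_d)},\qquad g^\pm(d)=\max(\pm g(d),0).
\]
Note that $|g(d)|\le\sum_k|f_k|\le K$.

\begin{lemma}\label{L2}
Let $Z\ge\max(K,3)$. Write $d=aq$, where the prime factors of $a$ are at most $Z$ and those of $q$ exceed $Z$. Then $g(d)=g(a)\mu(q)$. Uniformly for $f\in\mathcal S_K$ and $y\ge1$,
\[
\sum_{d\le y}\frac{g^\pm(d)^2}{\varphi(d)}=\frac12\log y+O(\log Z),\qquad
\sum_{d\le y}\frac{g(d)^2\log^2(aZ)}{\varphi(d)}\ll\log^2Z\,\log(yZ).
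\]
\end{lemma}

\pf{Proof} The first assertion holds because $c_{aq}(k)=c_a(k)\mu(q)$ for $k\le Z$. Let $\Pi=\prod_{p\le Z}(1-1/p)^{-1}\asymp\log Z$ and $\eta=1/\log Z$. We claim that
\begin{equation}\label{smooth}
\sum_a\frac{g(a)^2}{\varphi(a)}=\Pi,\qquad \sum_a\frac{g(a)^2a^\eta}{\varphi(a)}\ll\Pi .
\end{equation}
Fix $p\le Z$, and give the sequences $(w(j))_{j\ge0}$ the norm $|w|^2=\sum_jw(j)^2/\varphi(p^j)$. The sequence $w_i(j)=c_{p^j}(p^i)$ equals $\varphi(p^j)$ for $j\le i$, equals $-p^i$ for $j=i+1$, and vanishes afterwards. Hence the $w_i$ are orthogonal, $|w_i|^2=p^i(1-1/p)^{-1}$, and the coordinate $j=i+1$ carries the fraction $1/p$ of $|w_i|^2$. As $c_a(k)$ is the product of these local factors, the identity in \eqref{smooth} follows. For a finite sum $w=\sum\xi_iw_i$ and $J\ge1$, we also get
\[
\sum_{j\ge J}\frac{w(j)^2}{\varphi(p^j)}\le2\sum_{i\ge J}\xi_i^2|w_i|^2+\frac2p\,\xi_{J-1}^2|w_{J-1}|^2 .
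\]
Multiply by $p^{J\eta}-p^{(J-1)\eta}$, sum over $J$, and add $|w|^2$. This yields
\[
\sum_j\frac{p^{j\eta}w(j)^2}{\varphi(p^j)}\le\Big(1+\frac{2(p^\eta-1)}p\Big)\sum_ip^{2i\eta}\xi_i^2|w_i|^2 .
\]
Inequalities between positive quadratic forms are preserved by tensor products. Since $k^{2\eta}\le e^2$ for $k\le K$ and $\sum_{p\le Z}(p^\eta-1)/p\ll1$, we obtain the second part of \eqref{smooth}.

The fundamental lemma of the sieve \cite[Ch.~2]{HR} and partial summation give $\sum_{q\le y}1/q=\Pi^{-1}\log y+O(1)$. Also $|\sum_{q\le y}\mu(q)/q|\le1$, as holds for the integers generated by any set of primes \cite{Ta}. On the integers $q$, the functions $\mu^2/\varphi$ and $\mu/\varphi$ are Dirichlet convolutions of $1/q$ and $\mu(q)/q$, respectively, with functions $b$ such that $\sum|b(l)|\log(2l)\ll1$. In the first case $\sum b(l)=1$. Therefore
\[
\sum_{q\le y,\ \mu(q)=\pm1}\frac1{\varphi(q)}=\frac{\log^+y}{2\Pi}+O(1),\qquad y>0,
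\]
for each sign. Apply this with $y/a$ in place of $y$, and sum over $a$. Both estimates follow, because \eqref{smooth} gives $\sum_ag(a)^2\log^j(aZ)/\varphi(a)\ll\Pi\log^jZ$ for $j=1,2$.

\medskip
From now on $x$ is a large parameter and $L=\log x$. For $K\le\sqrt x$ and $f\in\mathcal S_K$ we set
\[
Z=KL^2,\quad \delta=\frac{\log Z}{L},\quad Y=\frac xL,\quad r_d=\frac1{xLd},\qquad
G^\pm=\frac2L\sum_{d\le Y}\frac{g^\pm(d)}{\varphi(d)}\,v_{r_d}(\Phi_d).
\]
Lemma \ref{L2} and the Cauchy--Schwarz inequality give
\begin{equation}\label{mass}
\sum_{d\le Y}|g(d)|\ll\frac{x}{\sqrt L},\qquad \sum_{d\le Y}|g(d)|\,r_d\ll\frac1x .
\end{equation}

\begin{lemma}\label{L3}
We have $\ip{G^\pm}f=\pm1+O(\delta)$ and $\|G^\pm\|^2\le2+O(\delta)$. If $P\in\Z_n^1$ and $r\ge0$, then
\[
\ip{G^\pm}{v_r(P)}\le O\Big(\frac{x}{L^{3/2}}\big(m(P)+rn+L\big)+\frac n{xL}\Big).
\]
The summand $L$ may be omitted if $P$ has no cyclotomic factor.
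\end{lemma}

\pf{Proof} Since $\ip{v_{r_d}(\Phi_d)}f=g(d)+O(K\varphi(d)r_d)$, the first claim follows from Lemma \ref{L2} and \eqref{mass}. By \eqref{cyc},
\begin{equation}\label{diag}
\varphi(d)\log(1/r_d)-\log|\Delta(\Phi_d)|=\varphi(d)\big(L+O(\log L)\big),\qquad d\le Y.
\end{equation}
We expand $\|G^\pm\|^2$, apply Lemma \ref{L1} and discard the resultants, to find that
\[
\|G^\pm\|^2\le\frac4{L^2}\Big(\big(L+O(\log L)\big)\sum_{d\le Y}\frac{g^\pm(d)^2}{\varphi(d)}+2\sum_{d\le Y}|g(d)|\sum_{d\le Y}|g(d)|r_d\Big)=2+O(\delta).
\]
Finally, $\ip{v_{r_d}(\Phi_d)}{v_r(P)}\le\varphi(d)(m(P)+rn+r_dn)$ if $\Phi_d\nmid P$. If $\Phi_d\mid P$, we treat this factor separately, which adds at most $\varphi(d)\log(1/r_d)\le2L\varphi(d)$. Now sum over $d$, using \eqref{mass}.

\pf{Proof of Theorem \ref{T1}} Take $x=H^{-1/2}$. From $H\ge\log n/(2n)$ we get $L\le\log n$ and $L/n\le2H$. Let $u=v_{1/n}(P)/n$, and choose $f\in\mathcal S_K$ with $\ip uf=\|\pi_Ku\|$. By \eqref{basic} and Lemma \ref{L3}, we have $\|xu\|^2\le2+O(1/L)$ and $\ip{xu}{G^+}\le O(1/L)$. Hence $\|xu+G^+\|^2\le4+O(\delta)$, and
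\[
x\|\pi_Ku\|+1-O(\delta)\le\ip{xu+G^+}f\le2+O(\delta).
\]
Thus $\|\pi_Ku\|^2\le(1+O(\delta))H$. It remains to note that $e^{K/n}=1+O(1/L)$.

\medskip
For the converse results we use the following theorem of Orloski and Sardari \cite[Thm 1.2]{OS}, which extends Smith's theorem \cite{Smi} from $\R$ to $\C$. {\em Let $\tau$ be a probability measure with compact support $\Sigma\subset\C$, invariant under conjugation. If $\int\log|Q|\,d\tau\ge0$ for all nonzero $Q\in\Z[z]$, then there are distinct monic irreducible integer polynomials whose normalized zero counting measures converge weakly to $\tau$, and whose zeros eventually lie in any given neighborhood of $\Sigma$.} The next lemma transfers this to the disk, and allows small violations of the cyclotomic constraints.

\begin{lemma}\label{L4}
Let $h>0$, and let $u$ be an exponentially decaying real sequence with $1+2\sum u_k\cos k\theta\ge1/2$ for all $\theta$. Suppose that
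\[
\ip u{v(Q)}\le m(Q)+h\deg Q,\qquad \ip u{v(\Phi_d)}\le h\varphi(d)+b_d
\]
for all irreducible noncyclotomic $Q$ and all $d$, where $b_d\ge0$ and only finitely many $b_d$ are nonzero. Put $B=\sum b_d^2/\varphi(d)$. Then there are irreducible $P_j$ with zeros in $D$ such that $\deg P_j\to\infty$, $h(P_j)\to h+B$, and $s_k(P_j)\to u_k'$ for each $k$, where $\|u'-u\|^2\le B$.
\end{lemma}

\pf{Proof} For $y>0$, let $V_y(z)=\log\max|w|$, the maximum being taken over the roots of $w^2-(z+1)w\cosh y+z=0$. This is the Green function of the complement of the arc $\{e^{i\theta}:\cosh y\,|\cos(\theta/2)|\le1\}$. It is continuous, nonnegative, subharmonic, and harmonic off $\T$. Moreover,
\[
V_y(z)=\log^+|z|+V_y(z^*),\qquad V_y(1)=y,\qquad V_y(0)=\log\cosh y\le y^2/2 .
\]
Let $y_d=2b_d/\varphi(d)$. Consider the functions $V_{y_d}(z/\zeta)$, where $b_d>0$ and $\Phi_d(\zeta)=0$, together with $\log^+|z|$. Let $\psi$ be the harmonic extension to $D$ of their maximum on $\T$. Then $\psi\ge0$, $\psi(\zeta)\ge y_d$ at the zeros of $\Phi_d$, and $\psi(0)\le\sum\varphi(d)y_d^2/2=2B$.

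The function $V(z)=\log^+|z|+\psi(z^*)$ is continuous, and harmonic off $\T$. It majorizes each function of our family, and coincides with one of them at each point of $\T$. So it is subharmonic, and $V(z)=\psi(0)+\int\log|z-w|\,d\nu(w)$ for a conjugation invariant probability measure $\nu$ on $\T$. The sequence $\hat\nu$ of its Fourier coefficients satisfies
\[
\|\hat\nu\|^2=-\iint\log|z-w|\,d\nu(z)\,d\nu(w)=\psi(0)-\int\psi\,d\nu\le2B .
\]
Define the probability measure $\tau=(\frac12+2\sum u_k\cos k\theta)\,\sigma+\frac12\nu$. Its Fourier coefficients are $u'=u+\hat\nu/2$. For every irreducible $Q$, cyclotomic or not,
\[
\int\log|Q|\,d\tau=m(Q)-\ip u{v(Q)}+\frac12\sum_{Q(\beta)=0}\big(\psi(\beta^*)-\psi(0)\big)\ge-(h+B)\deg Q .
\]
The lower bound extends to all nonzero $Q\in\Z[z]$ by factorization.

Let $\tau_\eps$ be the image of $\tau$ under $z\mapsto e^\eps z$, $\eps>0$. The function $\int\log|z-w|\,d\tau(w)-\log^+|z|$ is continuous on the Riemann sphere, so the potentials of $\tau_\eps$ tend uniformly to that of $\tau$. Hence $\int\log|Q|\,d\tau_\eps\ge-h_\eps\deg Q$ for all $Q$, with $0<h_\eps\to h+B$ as $\eps\to0$. For large $R$, let $\gamma=h_\eps/\log R$, and let $\sigma_R$ be the normalized arclength on $|z|=R$. Since $\int\log|Q|\,d\sigma_R\ge\deg Q\,\log R$, the theorem of Orloski and Sardari applies to $(1-\gamma)\tau_\eps+\gamma\sigma_R$.

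Reverse the coefficients of the resulting polynomials. We obtain irreducible polynomials with zeros in $D$ and degrees tending to infinity. Their heights tend to $(1-\gamma)\eps+h_\eps$, and their $s_k$ tend to $(1-\gamma)e^{-k\eps}u_k'$. Now let $\eps\to0$ and $R\to\infty$, and take a diagonal sequence.

\medskip
Below we fix $t\in(1,2)$ and let $x\to\infty$. Implied constants may depend on $t$.

\begin{lemma}\label{L5}
Let $h=x^{-2}$, $K=\lceil L^5\rceil$ and $f\in\mathcal S_K$. Suppose that
\begin{equation}\label{hyp}
2\ip f{v(Q)}\le t\,\big(x\,m(Q)+x^{-1}\deg Q\big)\quad\text{for all irreducible noncyclotomic }Q.
\end{equation}
If $x$ is large, then there are irreducible $P_j$ with zeros in $D$ and $\deg P_j\to\infty$ such that, uniformly in $f$,
\[
\lim_{j\to\infty}h(P_j)=(1+o(1))h,\qquad \lim_{j\to\infty}\sum_{k\le K}\frac{f_ks_k(P_j)}k=(t^{-2}+o(1))\sqrt h .
\]
\end{lemma}

\pf{Proof} Put $u=(2f+G^-)/(t^2x)$. Lemma \ref{L3} gives $\ip uf=(t^{-2}+o(1))\sqrt h$. It is therefore enough to verify the assumptions of Lemma \ref{L4} with $B=o(h)$.

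Positivity of the Poisson kernel gives $2\sum_ke^{-kr_d}c_d(k)\cos k\theta\ge-\varphi(d)$. Thus $1+2\sum u_k\cos k\theta\ge1-4K/x-O(L^{-3/2})\ge1/2$ by \eqref{mass}. For an irreducible noncyclotomic $Q$, we deduce from \eqref{hyp} and Lemma \ref{L3} that
\[
\ip u{v(Q)}\le\big(t^{-1}+O(1/L)\big)\big(m(Q)+h\deg Q\big)\le m(Q)+h\deg Q.
\]
For $Q=\Phi_d$ we keep the resultants in Lemma \ref{L1}. Together with \eqref{mass} and \eqref{diag}, this gives
\begin{equation}\label{key}
\frac{t^2x}2\ip u{v(\Phi_d)}\le g(d)+g^-(d)\Big(1+O\Big(\frac{\log L}L\Big)\Big)-\frac{A_d}L+O\Big(\frac{\varphi(d)}{xL}\Big),
\end{equation}
where
\[
A_d=\sum_{l\le Y,\ l\ne d}\frac{g^-(l)}{\varphi(l)}\log|\Res(\Phi_d,\Phi_l)|\ge0 .
\]
The last term of \eqref{key} contributes $o(h\varphi(d))$ to $\ip u{v(\Phi_d)}$. If $d>ZY=KLx$, then $\varphi(d)\gg KLx/\log L$ and $|g(d)|\le K$, so we may take $b_d=0$.

Let $d=aq\le ZY$, as in Lemma \ref{L2}. If $g(d)\le0$, then the first two terms on the right of \eqref{key} sum to $O(|g(d)|\log L/L)$. If $g(d)>0$, then $q$ is squarefree, and we keep two kinds of terms in $A_d$:
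\[
l=d/p\quad\text{with } p\mid q,\qquad\qquad l=dp\quad\text{with } Z<p\le Y/d,\ p\nmid q .
\]
In both cases $l\le Y$ and $g^-(l)=g(d)$. By \eqref{cyc} and Mertens' theorem,
\[
\frac{A_d}{g(d)}\ge\log q+\sum_{Z<p\le Y/d,\ p\nmid q}\frac{\log p}{p-1}
\ge\log q+\log\frac Yd-O(\log Z)=L-\log a-O(\log Z).
\]
So $A_d/L$ cancels the main term $g(d)$. For either sign of $g(d)$, we may thus take
\[
b_d=C\,\frac{|g(d)|\log(aZ)}{xL},\qquad d\le ZY,
\]
with a suitable constant $C$. Lemma \ref{L2} now gives $B\ll h\log^2L/L$.

\medskip
It remains to deal with the polynomials that violate \eqref{hyp}.

\begin{lemma}\label{L6}
Let $\eps>0$ and $N\ge3$. Let $\mathcal Q$ be a set of irreducible polynomials with $\deg Q\le N$ and $0<h(Q)\le1$. Suppose that $\ell(RR')=\ell(R)+\ell(R')$, and that
\[
\ell(Q)\ge(1+\eps)\deg Q\sqrt{h(Q)},\qquad \ell(R)\le(1+\eps)^{1/4}\deg R\sqrt{H(R)}
\]
for all $Q\in\mathcal Q$ and all products $R$ of distinct members of $\mathcal Q$. Then $\#\mathcal Q\ll_\eps\log^5N$.
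\end{lemma}

\pf{Proof} By \eqref{dob}, the heights lie in $O_\eps(\log N)$ intervals of the form $[\eta,(1+\eps)\eta]$. Let $R$ be the product of $J$ members with heights in one such interval. Then $\ell(R)\ge(1+\eps)^{1/2}\deg R\sqrt{h(R)}$, so that $H(R)\ge(1+\eps)^{1/2}h(R)$. This means that $m(R)\ll_\eps\log\deg R\le\log(JN)$. But $m(R)\gg J/\log^3N$ by \eqref{dob}, and hence $J\ll_\eps\log^4N$.

\begin{lemma}\label{L7}
Let $h=x^{-2}$, and let $(K,\lambda)$ be either $(\lceil L^5\rceil,1)$ or $(\lceil xL^5\rceil,\sqrt2)$. For irreducible noncyclotomic $Q$ put
\[
w(Q)=\frac{2\,\pi_Kv(Q)}{\lambda\,(x\,m(Q)+x^{-1}\deg Q)}.
\]
If $x$ is large and $\|w(Q)\|\ge\sqrt t$, then $hL^{-4}\ll h(Q)\ll hL^4$ and $H(Q)\ll L^4h(Q)$. If $f$ is uniformly distributed on $\mathcal S_K$, then with probability $1-o(1)$ we have $\ip f{w(Q)}\le t$ for all irreducible noncyclotomic $Q$.
\end{lemma}

\pf{Proof} Theorem \ref{T1} in the first case, and \eqref{old} in the second, show that
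\begin{equation}\label{sharp}
\|\pi_Kv(R)\|\le(\lambda+o(1))\deg R\sqrt{H(R)}
\end{equation}
for all $R$ with simple zeros, $\deg R\ge x^{7/4}$ and $h(R)\le1/x$. Let $\|w(Q)\|\ge\sqrt t$ and $n=\deg Q$. By \eqref{basic},
\begin{equation}\label{size}
\|w(Q)\|^2\,\frac{(h(Q)+h)^2}h=\frac{4\|\pi_Kv(Q)\|^2}{\lambda^2n^2}\ll h(Q)+\frac{\log(2nK)}n .
\end{equation}
Note that $(h(Q)+h)^2/h\ge4h(Q)$. If $n>x^3$, then the last term of \eqref{size} is $o(h)$. Hence $h(Q)\asymp h$ and $H(Q)\sim h(Q)$, and \eqref{sharp} gives $\|w(Q)\|\le1+o(1)$, a contradiction.

Thus $n\le x^3$, and $m(Q)\gg L^{-3}$ by \eqref{dob}. It follows that both $H(Q)$ and the right side of \eqref{size} are $O(L^4h(Q))$. Consequently
\[
\|w(Q)\|^2\ll L^4,\qquad hL^{-4}\ll h(Q)\ll hL^4,\qquad n=m(Q)/h(Q)\gg x^2L^{-7}.
\]
In particular, \eqref{sharp} applies to every product of distinct such $Q$. We use Lemma \ref{L6} with $\ell(R)=\ip f{v(R)}/\lambda$ and $1+\eps=\sqrt t$. It shows that, for every $f\in\mathcal S_K$, there are $O(L^5)$ polynomials $Q$ with $\ip f{w(Q)}\ge\sqrt t$.

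The inner product $X$ of a random $f$ with a fixed vector of $\mathcal S_K$ has density proportional to $(1-\xi^2)^{(K-3)/2}$. Since $1-(\xi+\eta)^2\le(1-\xi^2)(1-\eta^2)$ for $\xi,\eta\ge0$, we have
\begin{equation}\label{shift}
\Pr(X\ge\xi+\eta)\le e^{-(K-3)\eta^2/2}\Pr(X\ge\xi),\qquad \xi,\eta\ge0 .
\end{equation}
Take $\xi=\sqrt t/\|w(Q)\|$ and $\eta=(t-\sqrt t)/\|w(Q)\|\gg L^{-2}$, and sum over $Q$. For some $c>0$, we obtain
\[
\sum_Q\Pr\big(\ip f{w(Q)}\ge t\big)\le e^{-cL}\sum_Q\Pr\big(\ip f{w(Q)}\ge\sqrt t\,\big)\ll e^{-cL}L^5=o(1).
\]

\pf{Proof of Theorem \ref{T2}} The upper bounds follow from Theorem \ref{T1} and \eqref{old}. For the lower bounds, define $x$ by $tx^{-2}=h$. As $S(h,K)$ is nondecreasing in $K$, it suffices to treat the two values of $K$ in Lemma \ref{L7}.

(i) Lemma \ref{L7} provides an $f$ that satisfies \eqref{hyp}. The polynomials of Lemma \ref{L5} have limiting height at most $h$, and show that $S(h,K)\ge(t^{-5}-o(1))h$. Now let $t\to1$.

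(ii) By \eqref{shift} with $\xi=0$, the inequality $|\ip fw|\le LK^{-1/2}\|\pi_Kw\|$ fails with probability at most $e^{-L^2/3}$ for any given $w$. So we can choose $f$ as in Lemma \ref{L7} such that this inequality holds for $w=v(\Phi_d)$ with $d\le x^3$, and for $w=(k\cos k\theta)_{k\le K}$ at $K^2$ equally spaced values of $\theta$. The derivative of $\sum f_k\cos k\theta$ is bounded by $K^2$, and hence $|\sum f_k\cos k\theta|\le L\sqrt K+2\pi=o(x)$ for all $\theta$.

Therefore $u=\sqrt2f/(tx)$ satisfies the positivity condition and the noncyclotomic inequalities of Lemma \ref{L4}, with $x^{-2}$ in place of $h$. For $d>x^3$, the bound $|g(d)|\le K$ allows us to take $b_d=0$. For $d\le x^3$, Lemma \ref{L1} with $r=r'=1/K$ gives $\|\pi_Kv(\Phi_d)\|^2\ll\varphi(d)^2/K+L\varphi(d)$, so that
\[
|\ip u{v(\Phi_d)}|\ll\frac{\varphi(d)}{x^2L^4}+\frac{\sqrt{\varphi(d)}}{x^{3/2}L}.
\]
Thus we may take $b_d=0$ if $\varphi(d)\ge x$, and $b_d\ll\sqrt{\varphi(d)}\,x^{-3/2}L^{-1}$ for the remaining $O(x\log L)$ values of $d$. Then $B=o(x^{-2})$, and Lemma \ref{L4} gives $S(h,K)\ge(2t^{-3}-o(1))h$. Again let $t\to1$.

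\pf{Proof of Theorem \ref{T3}} We may assume that $\|F\|=1$. We first show that, for $P\in\Z_n^1$, $n\ge2$, with small $H=H(P)$,
\begin{equation}\label{test}
E_P(F)=\sum_{k\le K}\hat F_ks_k(P)+O_F\big(\sqrt{H/K}+H\sqrt K+H\log(1/H)\big).
\end{equation}
Let $F_0$ be the harmonic extension of $F|_{\T}$ to $D$, and let $\eta_j=1-e^{-1/n}|\alpha_j^*|$. As $F$ is bounded and Lipschitz, the Poisson formula gives $|F(\alpha_j)-F_0(e^{-1/n}\alpha_j^*)|\ll\eta_j\log(e/\eta_j)$. Since $\sum_{\alpha_j\ne0}\big|\log|\alpha_j|\big|\le2m(P)$, the mean of the $\eta_j$ is at most $2h(P)+2/n\ll H$. By concavity, and because the $s_k$ are real,
\[
E_P(F)=\sum_{k\ge1}\hat F_ke^{-k/n}s_k(P)+O(H\log(1/H)).
\]
We have $\sum k^2\hat F_k^2<\infty$. So the terms with $k>K$ contribute $O(\sqrt{H/K})$ by \eqref{basic}, and removing $e^{-k/n}$ from the others costs $O(\sqrt K/n)$. This proves \eqref{test}.

(i) Apply \eqref{test} with $K=\lceil\log(1/H)\rceil$, the Cauchy--Schwarz inequality, and Theorem \ref{T1}.

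(ii) If $h_0$ is small, then the polynomials in question have large degrees by \eqref{dob}. Hence $H(R)$ is small for every product $R$ of them. In view of (i), Lemma \ref{L6} applies with $\ell(R)=\pm\deg R\cdot E_R(F)$.

(iii) Fix $t\in(1,2)$, let $x$ be large, and let $K=\lceil L^5\rceil$. The vector $(k\hat F_k)_{k\le K}$ has norm $1-o(1)$. Let $f\in\mathcal S_K$ be its normalization. If \eqref{hyp} holds, take $P=P_j$ from Lemma \ref{L5} with $j$ large. Then $H(P)\sim h(P)\sim x^{-2}$, and \eqref{test} gives $E_P(F)\ge(t^{-2}-o(1))\sqrt{h(P)}$.

Otherwise some irreducible noncyclotomic $P$ violates \eqref{hyp}. Then $\sum_{k\le K}f_ks_k(P)/k\ge t\sqrt{h(P)}$ by the inequality of arithmetic and geometric means. Lemma \ref{L7} shows that $0<h(P)\ll x^{-2}L^4$ and $H(P)\ll L^4h(P)$. So the error in \eqref{test} is $O(\sqrt{h(P)/L})$, and $E_P(F)\ge(t-o(1))\sqrt{h(P)}$. We finish by letting $x\to\infty$ and then $t\to1$.

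\pf{Proof of Corollary \ref{C4}} The function $F(z)=\Re z^*$ is bounded and Lipschitz, with $\|F\|=1$ and $E_P(F)=s_1(P)$. Also $m(P)=\log|a_n|$ on $\Z_n^1(D)$. The first claim is therefore Theorem \ref{T3}(i). The second follows from Theorem \ref{T3}(ii), because only finitely many of the polynomials have $h(P)>h_0$, and the irreducible ones with $h(P)=0$ satisfy $|s_1(P)|\le1/n$.

\end{document}
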